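\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large\bf Stationary mirage unification at the TeV scale\\
and neutralino dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the one-loop renormalization group equations of partial mirage
unification without the usual mirage condition on the top Yukawa coupling.
For unified gaugino masses, we find all boundary conditions for which
$m_{H_u}^2$ vanishes at the mirage scale together with its derivatives with
respect to the gauge and top Yukawa couplings. They obey
$(A_t-M_0)^2+m_Q^2+m_U^2=M_0^2$, and the known model is one member of this
family. Other members reach maximal stop mixing, and one is also stationary
under changes of the ratio of anomaly to modulus mediation. If the
non-unified gaugino belongs to an extra $U(1)$, this structure is almost
unchanged. That gaugino can then be all of the dark matter as a thermal relic,
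with a higgsino mass of 300 GeV and a scattering rate below the LZ limit.
\end{abstract}

\section{Introduction}

The minimal supersymmetric standard model (MSSM) protects the weak scale,
unifies the gauge couplings and offers the lightest superparticle (LSP) as
dark matter. Present data put the first and last of these features under
pressure. For moderate $\tan\beta$, the weak scale is fixed by
\[
\tfrac12M_Z^2\simeq-\mu^2-m_{H_u}^2 .
\]
A Higgs mass of 125 GeV calls for multi-TeV stops, and renormalization group
(RG) running generically makes $|m_{H_u}^2|$ as large as their squared mass.

In mirage mediation \cite{mirage}, anomaly mediation cancels the running of
the modulus-mediated soft terms at a scale $M_{\rm mir}$. This scale is set by
the ratio $\alpha$ of the two mediations. For $\alpha\simeq2$ it lies in the
TeV range, and one can have $m_{H_u}^2=O(M_0^2/8\pi^2)$ with gauginos of mass
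$M_0$ \cite{tev,CJKO}. The LSP is then a light higgsino, whose thermal
abundance is too small. Abe, Kim, Kobayashi and Shimizu \cite{AKKS} proposed
to leave the bino out of the unification. They argued that the cancellation
survives approximately, and obtained the observed abundance from a
bino-higgsino mixture.

This scenario now has three difficulties. First, the cancellation is obtained
by imposing a mirage condition, which fixes $A_t^2=2m_{\tilde t}^2$. The Higgs
mass then requires a large $M_0$. Estimates range from 3--4 TeV \cite{JP} to
about 7 TeV or more \cite{KO}, against 800 GeV in Ref.~\cite{AKKS}. Second,
$|\partial\ln M_Z^2/\partial\ln\alpha|$ is $10^3$--$10^4$ at such masses.
Refs.~\cite{JP,KO} leave it out of the tuning measure because $\alpha$ can be
rational, but $\alpha$ depends on the uplifting sector \cite{CJKO,critics}.
Third, the dark matter point of Ref.~\cite{AKKS} has
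$\sigma_{SI}\simeq4\times10^{-44}\,{\rm cm}^2$, about four orders of magnitude
above the LZ limit \cite{LZ}. See Ref.~\cite{status} for the present status of
MSSM neutralinos with small $\mu$.

Maekawa and Takayama \cite{MT} dropped the mirage condition. They solved the
RG equations with the top Yukawa coupling for universal gaugino masses, and
noted that $A_t$ can be larger but that the cancellation in $m_{H_u}^2$ is
spoiled. One can also treat the Higgs soft mass as a continuous input and
adjust it to obtain a small $\mu$ \cite{nGMM}.

In this paper we show that the mirage condition is not necessary for a robust
cancellation. We extend the solution of Ref.~\cite{MT} to partial mirage
unification. We then classify the double zeros of $m_{H_u}^2$ as a function of
the couplings. They form a one-parameter family, which contains large stop
mixing and also a point where the sensitivity to $\alpha$ vanishes. To our
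knowledge this family is new. It differs from the focus point \cite{FMM} and
from cancellations among gaugino masses \cite{AKO}, which are simple zeros in
the top Yukawa coupling.

For dark matter we use the gaugino of an unbroken extra $U(1)$ \cite{photini}.
Its freeze-out follows the known coannihilation mechanism for a weakly mixed
singlet \cite{GS,ADG,SD}. What we add is its exact one-loop effect on the
cancellation, and a parameter range in which both work together.

Section 2 derives the soft terms and classifies the stationary solutions.
Section 3 treats the relic density and direct detection, and section 4
concludes. Numerical values are estimates from the displayed formulas. No
spectrum or relic density code has been used.

\section{Stationary mirage unification}

\subsection{Moduli stabilization and the visible sector}

We use the generalized KKLT model \cite{KKLT,CJKO,AKKS}. The dilaton is frozen
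at $S_0$, and in Planck units the light modulus $T$ has
\begin{equation}
K_0=-3\ln(T+T^*),\qquad
W=A_0e^{-8\pi^2\ell_0S_0}-A_he^{-8\pi^2(k_hT+\ell_hS_0)} .
\end{equation}
The $SU(3)$ and $SU(2)$ gauge kinetic function is $f_v=T+\ell S_0$, and
$f_0={\rm Re}f_v=g_{GUT}^{-2}$. The numbers $k_h,\ell_h,\ell_0,\ell$ are
rational. The modulus-mediated gaugino mass is
$M_0=F^T\partial_T\ln{\rm Re}f_v$. With sequestered uplifting, and to leading
order in $1/\ln(M_P/m_{3/2})$, one has \cite{CJKO}
\begin{equation}
k_hT=(\ell_0-\ell_h)S_0,\qquad
\alpha\equiv\frac{m_{3/2}}{M_0\ln(M_P/m_{3/2})}
=\frac{\ell_0-\ell_h+k_h\ell}{\ell_0}.
\label{vac}
\end{equation}
The mirage scale is $M_{\rm mir}=M_{GUT}(m_{3/2}/M_P)^{\alpha/2}$.

For the matter K\"ahler metrics we take the form used in Ref.~\cite{AH},
\begin{equation}
e^{-K_0/3}Z_i=[{\rm Re}(k_iT+\ell_iS_0)]^{n_i},\qquad
R_i\equiv\frac{k_if_0}{{\rm Re}(k_iT+\ell_iS_0)},
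\end{equation}
with rational $k_i,\ell_i,n_i$. By Eq.~(\ref{vac}), $R_i$ is rational too.
Let $Q$ and $U$ be the left- and right-handed top multiplets. Modulus
mediation gives squared scalar masses $c_iM_0^2$ and a top A-term $aM_0$,
where
\begin{equation}
c_i=n_iR_i^2,\qquad a=\sum_{i=H_u,Q,U}n_iR_i .
\end{equation}
We also write
\begin{equation}
\eta=a-1,\qquad \sigma=c_{H_u}+c_Q+c_U,\qquad s={\rm Tr}(Yc),
\end{equation}
with $Y$ the hypercharge. The mirage condition is $a=\sigma=1$. We do not
impose it.

We allow a second abelian factor $U(1)_X$ with no light charged fields. Its
vector superfield can be shifted by a multiple of the hypercharge one without
changing any charge. We use this to remove the kinetic mixing in the vacuum,
and assume that the three MSSM couplings unify in this basis. The abelian gauge
kinetic matrix is linear in $T$, and gives the mass matrix
\begin{equation}
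M_0\begin{pmatrix}k_Y&\epsilon\\ \epsilon&k_X\end{pmatrix}
\label{abelian}
\end{equation}
to the bino and the extra gaugino $\lambda_X$. The model of Ref.~\cite{AKKS}
has $a=\sigma=1$, $\epsilon=0$ and $k_Y\ne1$.

\subsection{Soft SUSY breaking terms at the mirage scale}

We work at one loop and keep only the top Yukawa coupling, as is appropriate
for $\tan\beta\simeq10$. For a renormalization scale $q$, define
\begin{equation}
t=\frac{\ln(M_{GUT}/q)}{8\pi^2},\qquad
t_m=\frac{\ln(M_{GUT}/M_{\rm mir})}{8\pi^2}=\frac{m_{3/2}}{16\pi^2M_0}.
\end{equation}
The anomalous dimensions are $\gamma_i=2\sum_aC_a^ig_a^2-N_iy_t^2$. Here
$C_a^i$ are the quadratic Casimirs, $N_i=3,1,2$ for $H_u,Q,U$, and $N_i=0$
otherwise. With $b_a=(33/5,1,-3)$ and $d_a=(13/15,3,16/3)$, the RG equations
are \cite{RGE}
\begin{align}
\partial_tg_a^{-2}&=b_a,\qquad
\partial_t\ln y_t^2=\sum_ad_ag_a^2-6y_t^2=\gamma_{H_u}+\gamma_Q+\gamma_U,
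\label{rg1}\\
\partial_tA_t&=\sum_ad_ag_a^2M_a-6y_t^2A_t,
\label{rg2}\\
\partial_tm_i^2&=4\sum_aC_a^ig_a^2\bar M_a^2-N_iy_t^2(\Sigma+A_t^2)
-\tfrac35Y_ig_1^2\,{\rm Tr}(Ym^2).
\label{rg3}
\end{align}
We have set $\Sigma=m_{H_u}^2+m_Q^2+m_U^2$, $\bar M_1^2=M_1^2+M_{1X}^2$ and
$\bar M_{2,3}=M_{2,3}$. The quantities $M_a/g_a^2$, $M_{1X}/g_1$ and $M_X$ do
not run. The boundary values at $t=0$ are \cite{CJKO,AKKS}
\begin{align}
M_a&=M_0(r_a+b_ag_a^2t_m),\qquad
A_t=M_0[a-t_m(\gamma_{H_u}+\gamma_Q+\gamma_U)],\nonumber\\
m_i^2&=M_0^2\Big[c_i+2t_m\Big(N_iy_t^2a-2\sum_bC_b^ig_b^2r_b\Big)
+t_m^2\,\partial_t\gamma_i\Big],
\label{bc}
\end{align}
with $r_a=(k_Y,1,1)$, $M_{1X}=\epsilon M_0$ and $M_X=k_XM_0$.

We generate the solution from the supersymmetric couplings, following the
spurion method \cite{spurion}. Consider the solutions of Eq.~(\ref{rg1}) and of
$\partial_t\ln{\cal Z}_i=-\gamma_i$ whose initial values depend on a parameter
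$z$ as
\begin{align}
g_{2,3}^{-2}(0)&=f_0(1+z),& g_1^{-2}(0)&=f_0(1+k_Yz-\epsilon^2z^2),\nonumber\\
{\cal Z}_i(0)&=(1+R_iz)^{n_i},&
y_t^2&=y_0^2/({\cal Z}_{H_u}{\cal Z}_Q{\cal Z}_U).
\end{align}
Evaluate them at $t+t_mz$, and let a prime denote $d/dz$ at $z=0$. Set
\begin{equation}
M_a=M_0(\ln g_a^{-2})',\quad A_t=-M_0(\ln y_t^2)',\quad
\hat m_i^2=-M_0^2(\ln{\cal Z}_i)''.
\label{gen}
\end{equation}
At $t=0$, a Taylor expansion in $z$ gives Eq.~(\ref{bc}). At any $t$,
\begin{equation}
M_0^2(g_a^2)''=2g_a^2\bar M_a^2,\qquad
M_0^2(y_t^2)''=y_t^2(\hat\Sigma+A_t^2),
\end{equation}
where $\hat\Sigma$ is built from $\hat m_i^2$. The first derivative of
Eq.~(\ref{rg1}) is therefore Eq.~(\ref{rg2}), and
$\partial_t\hat m_i^2=M_0^2\gamma_i''$ is Eq.~(\ref{rg3}) without its last
term.

To restore that term, note that ${\rm Tr}(Y\gamma)=0$, so that
${\rm Tr}(Y\hat m^2)=sM_0^2$ at all scales. Since ${\rm Tr}\,Y^2=11$, the full
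solution is
\begin{equation}
m_i^2=\hat m_i^2-\frac{Y_i}{11}\,w(t)\,sM_0^2,\qquad
w(t)=\frac{b_1t}{f_0+b_1t}.
\end{equation}
The added term cancels in $\Sigma$.

The supersymmetric equations have the standard solution \cite{IL}
\begin{align}
E(t)&=\prod_a[1+b_ag_a^2(0)t]^{d_a/b_a},\quad I(t)=\int_0^tE\,d\tau,\quad
y_t^2=\frac{y_t^2(0)E}{1+6y_t^2(0)I},\\
\ln\frac{{\cal Z}_i(t)}{{\cal Z}_i(0)}&=
-\sum_a\frac{2C_a^i}{b_a}\ln[1+b_ag_a^2(0)t]
+\frac{N_i}{6}\ln[1+6y_t^2(0)I].
\label{Z}
\end{align}
The ratio of $y_t^2$ to its quasi-fixed point value is
\begin{equation}
D=\frac{6y_0^2I}{1+6y_0^2I}=\frac{6y_t^2I}{E},\qquad 0<D<1 .
\end{equation}

At the mirage scale these functions are evaluated at $t_m(1+z)$. Substitute
$\tau\to(1+z)\tau$ in $I$. The $SU(2)$ and $SU(3)$ factors then become
independent of $z$. The $U(1)_Y$ factor of $E$ is $e^{ph}$, where $p=13/99$
and
\begin{equation}
h(\tau)=\ln\Big[1+\frac{b_1\tau(1+z)}{f_0(1+k_Yz-\epsilon^2z^2)}\Big].
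\end{equation}
With $\delta=k_Y-1$, its derivatives are
\begin{equation}
h'=-\delta w,\qquad h''=w\,(2k_Y\delta-\delta^2w+2\epsilon^2).
\end{equation}
Let $\langle\cdots\rangle$ be the average over $0<\tau<t_m$ with weight $E$.
For $\phi=\ln[y_t^2(0)I]$ we find $\phi'=-\hat\eta$ and
$\phi''=\hat\sigma-1$, where
\begin{equation}
\hat\eta=\eta+p\delta\langle w\rangle,\qquad
\hat\sigma=\sigma+p\langle h''\rangle
+p^2\delta^2(\langle w^2\rangle-\langle w\rangle^2).
\end{equation}
The first two derivatives of $\ln(1+6e^\phi)$ are $D\phi'$ and
$D\phi''+D(1-D)\phi'^2$. Eqs.~(\ref{gen})--(\ref{Z}) thus give, at
$M_{\rm mir}$,
\begin{align}
M_2&=M_3=M_0,\quad M_1=M_0[1+(1-w_m)\delta],\quad
M_{1X}=\epsilon M_0\sqrt{1-w_m},\nonumber\\
A_t&=M_0\,(a+p\delta w_m-D\hat\eta),\nonumber\\
\frac{m_i^2}{M_0^2}&=c_i+\frac{2Y_i^2}{11}h''(t_m)-\frac{Y_i}{11}w_ms
-\frac{N_i}{6}\big[D(\hat\sigma-1)+D(1-D)\hat\eta^2\big],
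\label{master}
\end{align}
where $w_m=w(t_m)$. No expansion in $\delta$, $\epsilon$, $\eta$ or $\sigma-1$
has been made.

We use two sets of inputs, which approximate the running couplings at 3 TeV
and 10 TeV. The integrals are done by Simpson's rule with four intervals.
\begin{center}
\begin{tabular}{c|ccc|ccc}
$M_{\rm mir}$&$f_0$&$t_m$&$y_t^2$&$E$&$I$&$D$\\ \hline
3 TeV&2.10&0.360&0.66&6.41&0.985&0.608\\
10 TeV&2.15&0.345&0.60&5.52&0.867&0.566
\end{tabular}
\end{center}
The first set has $w_m=0.531$, $\langle w\rangle=0.402$ and
$\langle w^2\rangle=0.177$. As a first application, take $a=\sigma=1$,
$c_{H_u}=s=\epsilon=0$ and a light bino, $M_1\simeq0$. Then
$m_{H_u}^2=(0.058-0.047)M_0^2$. This quantifies the approximate cancellation
assumed in Ref.~\cite{AKKS}.

\subsection{Stationary zeros of the Higgs soft mass}

Now take $k_Y=1$ and $\epsilon=s=0$. A small $\epsilon$ is restored in
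section 3. The trace $s$ vanishes if $c_{H_d}=c_{H_u}$ and all quarks and
leptons have a common $c_i$.

To study the dependence on $\alpha$, we move away from the mirage scale. Put
$u=t-t_m$, so that $t+t_mz=t(1+z)-uz$. Then
\begin{equation}
\ln{\cal Z}_i(t+t_mz)=
\Big[\ln{\cal Z}_i+uz\gamma_i-\tfrac12u^2z^2\partial_t\gamma_i\Big]_{t(1+z)}
+O(z^3).
\end{equation}
The first term was differentiated above, with $t_m$ in place of $t$. Along
$t(1+z)$ we also have $(g_a^2)'=-g_a^2$ and $(y_t^2)'=-(1+\xi)y_t^2$, where
$\xi=(1-D)\eta$. Writing $\Gamma=\frac32g_2^2+\frac3{10}g_1^2$, we obtain at
any scale
\begin{equation}
\frac{m_{H_u}^2}{M_0^2}=P(D)+2u\,[\Gamma-3y_t^2(1+\xi)]
+u^2\,\partial_t\gamma_{H_u},
\label{mHu}
\end{equation}
where
\begin{equation}
P(D)=c_{H_u}-\tfrac12D(\sigma-1)-\tfrac12D(1-D)\eta^2 .
\end{equation}
For $\eta\ne0$ this can be written as
\begin{equation}
P(D)=c_*+\frac{\eta^2}{2}(D-D_0)^2,\quad
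D_0=\frac{\eta^2+\sigma-1}{2\eta^2},\quad
c_*=c_{H_u}-\frac{\eta^2D_0^2}{2}.
\label{square}
\end{equation}
The minimum $c_*$ is a rational number fixed by the discrete data. It contains
no gauge or Yukawa coupling. Hence $c_*=0$ is a discrete choice, like
$c_{H_u}=0$ in the conventional model, and a mismatch between $D$ and $D_0$
enters only at second order.

We can now find all cases in which $m_{H_u}^2(M_{\rm mir})$ vanishes and is
stationary in the couplings, with $a$ and $c_i$ held fixed. At $u=0$ the
couplings enter only through $D$, and
$\partial D/\partial\ln y_0^2=D(1-D)\ne0$. The condition is therefore
$P=dP/dD=0$. These two equations are linear in $\sigma$ and $c_{H_u}$, and
their general solution is
\begin{equation}
\sigma=1+(2D-1)\eta^2,\qquad c_{H_u}=\tfrac12D^2\eta^2,
\label{family}
\end{equation}
with $\eta$ arbitrary. Since $N_Q+N_U=N_{H_u}$, Eq.~(\ref{master}) then gives
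\begin{equation}
A_t=(1+\xi)M_0,\qquad
m_Q^2+m_U^2=(\sigma-2c_{H_u})M_0^2=(1-\xi^2)M_0^2 .
\end{equation}
Thus \emph{Eq.~(\ref{family}) is necessary and sufficient for a stationary
zero, and the resulting spectra fill the curve}
\begin{equation}
(A_t-M_0)^2+m_Q^2+m_U^2=M_0^2 .
\label{circle}
\end{equation}
The difference $c_Q-c_U$ remains free. The conventional model
\cite{tev,CJKO} is the point $\xi=0$, and positive stop masses squared require
$|\xi|<1$.

For $m_Q=m_U$, the stop mixing parameter is
\begin{equation}
x_t\equiv\frac{A_t^2}{m_Qm_U}=2\,\frac{1+\xi}{1-\xi}.
\end{equation}
It reaches the maximal mixing value $x_t=6$ at $\xi=1/2$. The new solutions are
missed if one assumes $R_i=1$, so that $a=\sigma$. In that case
Eq.~(\ref{family}) allows only $\eta=0$ or $\eta=1/(2D-1)$, and the latter has
tachyonic stops for all $D<2/3$.

Next we vary $m_{3/2}/M_0$, $M_{GUT}$ and $q$ as well. At $u=0$, on the family
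(\ref{family}), the total differential of Eq.~(\ref{mHu}) is
\begin{equation}
dm_{H_u}^2=2M_0^2\,[\Gamma-3y_t^2(1+\xi)]\,du .
\end{equation}
Hence \emph{there is exactly one value of $\eta$ for which $m_{H_u}^2$ vanishes
together with its first derivatives with respect to all of $M_0$, $m_{3/2}$,
$M_{GUT}$, $q$, $g_{GUT}$ and $y_0$.} It is given by
\begin{equation}
\frac{A_t}{M_0}=1+\xi=\frac{\Gamma}{3y_t^2}\simeq0.35 .
\label{full}
\end{equation}
This lies in the range $|\xi|<1$. At this point an $O(1)$ error in
$\ln(M_{\rm mir}/q)$ changes $m_{H_u}^2$ at order $M_0^2/(8\pi^2)^2$, rather
than $M_0^2/8\pi^2$. Eq.~(\ref{full}) also shows that, for comparable stop
masses, stationarity in $\alpha$ cannot be combined with large mixing.

\subsection{Two models}

Every rational pair $(\eta,D_0)$ gives rational $\sigma$ and $c_{H_u}$ with
$c_*=0$. Discrete data can therefore approach any point of the family. We give
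two examples with small denominators.

In model A we take $\ell_h=-2\ell_0$, $k_h\ell=-\ell_0$ and $\ell_i=0$. This
gives $\alpha=2$ and $R_i=2/3$. We choose $n_i=1/2$ for the Higgs doublets and
$n_i=5/4$ for quarks and leptons.\footnote{An anomalous $U(1)$ shifts the
effective weights in proportion to its charges \cite{JKP}. Our values have the
form $n_i=1+q_i/4$, with charge $q_i=1$ for matter and $-2$ for the Higgs
fields.} Then $a=2$, $\sigma=4/3$ and $c_{H_u}=2/9$, so that
\begin{equation}
m_{H_u}^2(M_{\rm mir})=\tfrac12\big(D-\tfrac23\big)^2M_0^2,\qquad
A_t=(2-D)M_0 .
\end{equation}
The Higgs soft mass squared is below $M_0^2/8\pi^2$ throughout
$0.51<D<0.82$.

In model B we take $\ell_h=-\ell_0$ and $\ell=0$, which again gives
$\alpha=2$. For $(H_u,Q,U)$ we choose $n_i=(2/3,1/2,1/2)$ and
$R_i=(-3/4,1,-1)$. Then $a=-1/2$, $\sigma=11/8$ and $c_{H_u}=3/8$, so that
\begin{equation}
m_{H_u}^2(M_{\rm mir})=
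\Big[-\tfrac1{128}+\tfrac98\big(D-\tfrac7{12}\big)^2\Big]M_0^2 .
\end{equation}
This is close to the point (\ref{full}). The constant has the size of a loop
correction and the sign needed for electroweak symmetry breaking.

The models should be compared at equal Higgs mass. With
$m_{\tilde t}^2=m_Qm_U$ and $v=174$ GeV, the leading expression is
\begin{equation}
m_h^2=M_Z^2\cos^22\beta+\frac{3m_t^4}{4\pi^2v^2}
\Big[\ln\frac{m_{\tilde t}^2}{m_t^2}+x_t-\frac{x_t^2}{12}\Big].
\label{mh}
\end{equation}
At fixed $m_h$ it gives $m_{\tilde t}^2\propto\exp(-x_t+x_t^2/12)$. We use it
only to estimate ratios. At large $\tan\beta$, precise calculations require
stops of about 2 TeV for $x_t\simeq4$ and 10--14 TeV for $x_t=0$, as summarized
in Ref.~\cite{AGRS}. We therefore use the 10 TeV inputs for model B and the
3 TeV inputs otherwise.

From Eq.~(\ref{mHu}), the sensitivities at $u=0$ are
\begin{align}
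S_y&\equiv\frac{\partial(m_{H_u}^2/M_0^2)}{\partial\ln y_0^2}
=D(1-D)\frac{dP}{dD},\nonumber\\
S_\alpha&\equiv\frac{\partial(m_{H_u}^2/M_0^2)}{\partial\ln(m_{3/2}/M_0)}
=2t_m[3y_t^2(1+\xi)-\Gamma].
\end{align}
The usual tuning measures \cite{BG} are $2|S|M_0^2/M_Z^2$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
&conventional&A&B\\ \hline
$a$&$1$&$2$&$-1/2$\\
$c_{H_u}$&$0$&$2/9$&$3/8$\\
$c_Q=c_U$&$1/2$&$5/9$&$1/2$\\ \hline
$m_{H_u}^2/M_0^2$&$0$&$0.002$&$-0.007$\\
$A_t/M_0$&$1$&$1.39$&$0.35$\\
$m_{\tilde t}^2/M_0^2$&$0.50$&$0.44$&$0.30$\\
$x_t$&$2$&$4.4$&$0.40$\\
$S_y$&$0$&$-0.014$&$-0.010$\\
$S_\alpha$&$0.94$&$1.50$&$-0.03$\\ \hline
relative $M_0^2$ at equal $m_h$&$1$&$0.37$&$5.9$\\
$|S_\alpha|\times$ relative $M_0^2$&$0.94$&$0.56$&$0.17$
\end{tabular}
\caption{\it Soft terms and sensitivities at the mirage scale.}
\label{tab}
\end{table}

Table \ref{tab} compares the models. In all three, two-loop running,
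thresholds and subleading terms in Eq.~(\ref{vac}) add a model-dependent
contribution of order $M_0^2/8\pi^2$ to $m_{H_u}^2$ \cite{CJKO,JP}. If $\alpha$
is regarded as discrete, this remainder sets the tuning. Model A lowers
$M_0^2$, and with it this estimate, by a factor of about 2.7. Its nonzero $S_y$
is of the same order as the remainder. For $M_0=4$ TeV the remainder is about
$(450\ {\rm GeV})^2$, which still means a tuning of about 2\%.

If $\alpha$ is regarded as continuous, $S_\alpha$ sets the tuning. Model B
lowers it by a factor of about 30 at equal $M_0$, and about 5 at equal $m_h$.
These factors depend on the input: a 5\% change in $y_t^2$ moves $S_\alpha$ by
0.07, and would favor slightly different rational numbers. The existence of the
point (\ref{full}) does not depend on it.

Both models are defined in effective supergravity, and we have not derived them
from a compactification. In particular, $a<0$ in model B means that the top
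Yukawa coupling grows with $T$, which does not happen in the simplest brane
configurations \cite{AH}.

\section{Neutralino Dark Matter}

We assume a standard thermal history around freeze-out. As in
Ref.~\cite{AKKS}, moduli and gravitinos must have been diluted earlier. The
abundance to be reproduced is $\Omega_{\rm DM}h^2\simeq0.12$ \cite{Planck}.

Consider model A with
\begin{equation}
M_0=4\ {\rm TeV},\qquad \mu=300\ {\rm GeV},\qquad \tan\beta=10 .
\end{equation}
This $\mu$ has the size expected from the remainder discussed above. We keep
$k_Y=1$ and take $k_X,\epsilon\ll1$ in Eq.~(\ref{abelian}). The unification is
again partial, but the gaugino left out is $\lambda_X$. By
Eq.~(\ref{master}), the mixing changes the Higgs soft mass by exactly
\begin{equation}
\Delta m_{H_u}^2=\epsilon^2M_0^2
\Big[\frac{w_m}{11}-\frac{13}{99}D\langle w\rangle\Big]
\simeq0.016\,\epsilon^2M_0^2
\label{cost}
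\end{equation}
at one loop, for any $a$ and $c_i$. The parameter $k_X$, which sets the LSP
mass, does not enter at all.

The LSP is $\chi\simeq\lambda_X-\theta\tilde B$, with
\begin{equation}
\theta\simeq\frac{M_{1X}}{M_1-M_X}\simeq0.7\,\epsilon,\qquad
m_\chi\simeq k_XM_0-\theta M_{1X}.
\end{equation}
The neutral higgsinos have mass eigenvalues $\pm\mu$, up to shifts of about
1 GeV from the heavy gauginos, which we neglect. Their mass mixings $V_\pm$
with $\chi$ and the resulting mixing angles are
\begin{equation}
V_\pm^2=\tfrac12\theta^2M_Z^2s_W^2(1\pm\sin2\beta),\qquad
\vartheta_\pm=\frac{|V_\pm|}{\mu\mp m_\chi}.
\label{mix}
\end{equation}
Here $s_W$ is the sine of the weak mixing angle, and $t_W$ below is its
tangent.

For small $\vartheta_\pm$, the LSP is depleted through the annihilation of
higgsinos in equilibrium with it. Let $x$ be $m_\chi$ divided by the
temperature, and let $\Delta=(\mu-m_\chi)/m_\chi$. There are eight higgsino
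states and two LSP states, so their density ratio is
$\omega=4(1+\Delta)^{3/2}e^{-x\Delta}$. For $\mu\gg M_W$, the annihilation
cross section averaged over higgsino states is \cite{ADG}
\begin{equation}
\sigma_Hv=\frac{g_2^4\,(21+3t_W^2+11t_W^4)}{512\pi\mu^2}
\simeq2.8\times10^{-8}\ {\rm GeV}^{-2}.
\end{equation}
The freeze-out formula \cite{GS} then reads
\begin{equation}
\Omega_\chi h^2=\frac{1.07\times10^9\ {\rm GeV}^{-1}}
{\sqrt{g_*}\,m_{\rm Pl}\,\sigma_Hv\,J}\simeq\frac{3.4\times10^{-4}}{J},
\qquad
J=\int_{x_f}^\infty\frac{dx}{x^2}\Big(\frac{\omega}{1+\omega}\Big)^2 .
\label{omega}
\end{equation}
We use $\sqrt{g_*}=9.2$ and $m_{\rm Pl}=1.22\times10^{19}$ GeV. The freeze-out
point solves
\begin{equation}
x_f=\ln\Big[\frac{0.076\,m_{\rm Pl}\,m_\chi\,\sigma_Hv}{\sqrt{g_*x_f}}\,
\frac{\omega^2}{1+\omega}\Big].
\end{equation}
Simpson's rule in the variable $x_f/x$ gives
\begin{center}
\begin{tabular}{c|ccc}
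$\Delta$&$0$&$0.06$&$0.10$\\ \hline
$x_f$&$27.0$&$25.0$&$23.7$\\
$J$&$2.4\times10^{-2}$&$2.8\times10^{-3}$&$7.1\times10^{-4}$\\
$\Omega_\chi h^2$&$0.014$&$0.12$&$0.48$
\end{tabular}
\end{center}
The observed abundance is reached at $m_\chi\simeq283$ GeV, that is,
$k_X\simeq0.07$. A 30\% error in $\sigma_Hv$ would move this mass by about
2 GeV. The LSP mass thus has to be adjusted relative to $\mu$, as the bino mass
is in Ref.~\cite{AKKS}.

Eq.~(\ref{omega}) assumes chemical equilibrium, which bounds $\theta$ from
below. At this point $\vartheta_+\simeq2\theta\gg\vartheta_-$. The chargino
decays to $\chi$ through a virtual $W$, with nine open channels and width
\begin{equation}
\Gamma_\pm\simeq\frac{9G_F^2(\mu-m_\chi)^5}{30\pi^3}\,\vartheta_+^2
\simeq7\times10^{-6}\,\theta^2\ {\rm GeV}.
\end{equation}
Inverse decays convert $\chi$ at the rate $\omega\Gamma_\pm/2$, and scattering
adds to this. The rate must exceed $xH\simeq10^{-13}\,{\rm GeV}/x$, where $H$
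is the Hubble rate. For $\theta\ge10^{-3}$ it does so by more than a factor of
100 for $25\le x\le60$. This interval supplies about 99\% of $J$.

Direct detection bounds $\theta$ from above. By Eq.~(\ref{mix}), electroweak
symmetry breaking lowers the LSP mass by
\begin{equation}
\delta m=\frac{V_+^2}{\mu-m_\chi}-\frac{V_-^2}{\mu+m_\chi}
=\theta^2M_Z^2s_W^2\,\frac{m_\chi+\mu\sin2\beta}{\mu^2-m_\chi^2}
\simeq66\,\theta^2\ {\rm GeV}.
\end{equation}
Since $\delta m\propto v^2$, it also fixes the coupling to the light Higgs
boson. The heavy Higgs bosons lie near $\sqrt{2/9}\,M_0\simeq1.9$ TeV and can
be neglected. With the nucleon matrix element $f_N\simeq0.3$, the standard
formula \cite{JKG} gives
\begin{equation}
\sigma_{SI}=\frac{f_N^2m_N^4\,\delta m^2}{\pi v^4m_h^4}
\simeq3.9\times10^{-47}\Big(\frac{\delta m}{\rm GeV}\Big)^2{\rm cm}^2
\simeq1.7\times10^{-43}\,\theta^4\ {\rm cm}^2 .
\label{SI}
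\end{equation}
The strongest limit of Ref.~\cite{LZ} at any mass is
$2.2\times10^{-48}\,{\rm cm}^2$. For $\theta\le0.05$ we have
$\sigma_{SI}\lesssim1.1\times10^{-48}\,{\rm cm}^2$, which is below it. The
spin-dependent cross section on neutrons is about
$3\times10^{-38}(2\vartheta_+\vartheta_-)^2\,{\rm cm}^2$. This is less than
$10^{-44}\,{\rm cm}^2$, well under the corresponding limit.

The LSP can therefore be all of the dark matter for
\begin{equation}
10^{-3}\lesssim\theta\lesssim0.05 ,
\end{equation}
with no cancellation in the scattering amplitude. The upper end is within reach
of future xenon experiments. Over the whole range, Eq.~(\ref{cost}) is below
$10^{-4}M_0^2$, so the results of section 2 are practically unchanged.

Model B needs no extra gaugino. Stops near 10 TeV correspond to
$M_0\simeq18$ TeV, and the expected size of $\mu$ is then 1--2 TeV. This
includes the thermal higgsino at 1.1 TeV, studied for the conventional model in
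Ref.~\cite{KO}. Here
$\delta m\simeq M_Z^2(1+\sin2\beta)/[2(M_0-\mu)]\simeq0.3$ GeV.
Eq.~(\ref{SI}) gives a tree-level cross section of about
$3\times10^{-48}\,{\rm cm}^2$, while the LZ limit at this mass is a few times
$10^{-47}\,{\rm cm}^2$.

We end with other constraints on model A. Its colored superparticles lie above
2.5 TeV. Present-day annihilation of $\chi$ is suppressed by
$\vartheta_+^4\lesssim10^{-4}$. The 300 GeV higgsinos are beyond the reach of
the soft-lepton search of Ref.~\cite{ATLAS}, but we have not recast later
searches. The usual condition $A_t^2<3\Sigma$ against color-breaking minima
holds at $M_{\rm mir}$. We have not studied minima at much larger field values.

\section{Conclusions}

We have obtained the one-loop soft terms of partial mirage unification for
arbitrary modular weights and abelian gaugino masses. The mirage condition is
not required for a small and stable $m_{H_u}^2$. With unified gauginos, the
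stationary zeros are exactly the family (\ref{family}), whose spectra satisfy
Eq.~(\ref{circle}). The family contains maximal stop mixing, and a unique point
where the sensitivity to the anomaly-to-modulus ratio vanishes as well.

At equal Higgs mass, our leading-order estimates give a model with $M_0^2$
smaller by a factor of about 2.7, and another with the sensitivity to $\alpha$
smaller by a factor of about 5. Neither removes the higher-order terms of size
$M_0^2/8\pi^2$, and a two-loop analysis is needed to make these factors
precise. When the non-unified gaugino belongs to an extra $U(1)$, a 300 GeV
higgsino and the full thermal relic density can coexist with the LZ limits.

\begin{thebibliography}{99}
\bibitem{mirage} K.~Choi, A.~Falkowski, H.~P.~Nilles and M.~Olechowski,
hep-th/0503216; K.~Choi, K.~S.~Jeong and K.~Okumura, hep-ph/0504037;
M.~Endo, M.~Yamaguchi and K.~Yoshioka, hep-ph/0504036.
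\bibitem{tev} K.~Choi, K.~S.~Jeong, T.~Kobayashi and K.~Okumura,
hep-ph/0508029; R.~Kitano and Y.~Nomura, hep-ph/0509039.
\bibitem{CJKO} K.~Choi, K.~S.~Jeong, T.~Kobayashi and K.~Okumura,
hep-ph/0612258.
\bibitem{AKKS} H.~Abe, Y.~G.~Kim, T.~Kobayashi and Y.~Shimizu,
arXiv:0706.4349.
\bibitem{JP} K.~S.~Jeong and C.~B.~Park, arXiv:2011.11993.
\bibitem{KO} J.~Kawamura and Y.~Omura, arXiv:1710.03412.
\bibitem{critics} O.~Lebedev, H.~P.~Nilles and M.~Ratz, hep-ph/0511320;
A.~Pierce and J.~Thaler, hep-ph/0604192.
\bibitem{LZ} LZ Collaboration, Phys.\ Rev.\ Lett.\ {\bf 135} (2025) 011802,
arXiv:2410.17036.
\bibitem{status} X.~Wang and M.~Abdughani, arXiv:2602.14088;
H.~Baer, V.~Barger and D.~Sengupta, arXiv:2607.05648.
\bibitem{MT} N.~Maekawa and K.~Takayama, arXiv:1403.7629.
\bibitem{nGMM} H.~Baer, V.~Barger, H.~Serce and X.~Tata, arXiv:1610.06205.
\bibitem{FMM} J.~L.~Feng, K.~T.~Matchev and T.~Moroi, hep-ph/9908309.
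\bibitem{AKO} H.~Abe, T.~Kobayashi and Y.~Omura, hep-ph/0703044.
\bibitem{photini} A.~Ibarra, A.~Ringwald and C.~Weniger, arXiv:0809.3196;
A.~Arvanitaki, N.~Craig, S.~Dimopoulos, S.~Dubovsky and J.~March-Russell,
arXiv:0909.5440.
\bibitem{GS} K.~Griest and D.~Seckel, Phys.\ Rev.\ D {\bf 43} (1991) 3191.
\bibitem{ADG} N.~Arkani-Hamed, A.~Delgado and G.~F.~Giudice, hep-ph/0601041.
\bibitem{SD} T.~Cohen, J.~Kearney, A.~Pierce and D.~Tucker-Smith,
arXiv:1109.2604.
\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi,
hep-th/0301240.
\bibitem{AH} M.~Asano and T.~Higaki, arXiv:1204.0508.
\bibitem{RGE} S.~P.~Martin, hep-ph/9709356; R.~M.~Fonseca, M.~Malinsk\'y,
W.~Porod and F.~Staub, arXiv:1107.2670. Our sign of $A_t$ is that of
Ref.~\cite{CJKO}.
\bibitem{spurion} G.~F.~Giudice and R.~Rattazzi, hep-ph/9706540;
D.~I.~Kazakov, hep-ph/9812513. For mirage mediation see K.~Choi et al.,
arXiv:0901.0052, and F.~Wang, arXiv:1808.08529.
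\bibitem{IL} L.~E.~Ib\'a\~nez and C.~L\'opez, Nucl.\ Phys.\ B {\bf 233} (1984)
511.
\bibitem{JKP} K.~S.~Jeong, J.~Kawamura and C.~B.~Park, arXiv:2106.04238.
\bibitem{AGRS} K.~Agashe, G.~F.~Giudice, R.~Rattazzi and R.~Sundrum,
arXiv:2609.26413.
\bibitem{BG} R.~Barbieri and G.~F.~Giudice, Nucl.\ Phys.\ B {\bf 306} (1988)
63.
\bibitem{Planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{JKG} G.~Jungman, M.~Kamionkowski and K.~Griest, hep-ph/9506380.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:1911.12606.
\end{thebibliography}

\end{document}
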